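\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Two Long Lists per Cut-Edge]{Two Long Lists per Cut-Edge Suffice\\ for Planar Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{edge choosability, cut-edge, four colour theorem, polynomial method}


\begin{abstract}
Goddyn and Spencer showed that a planar cubic graph with $b$ cut-edges can be properly edge coloured from lists of size $3$, once a suitable set of at most $\frac52b$ edges is given lists of size $4$.
We give a short proof, by induction on $b$, that $2b$ such edges are enough.
This number is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Our graphs are finite and may have parallel edges, but no loops.
Given $f:E(G)\to\mathbb N$, a graph $G$ is \emph{$f$-edge choosable} if, whenever each edge $e$ has a list of at least $f(e)$ colours, one can pick a colour from every list so that adjacent edges get different colours.
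By the list version of Brooks' theorem \cite{ERT}, lists of size $4$ always suffice when $G$ is cubic.
Following Goddyn and Spencer \cite{GS}, we write $s(G,3)$ for the least value of $|f^{-1}(4)|$ among the functions $f:E(G)\to\{1,2,3,4\}$ for which $G$ is $f$-edge choosable.

Galvin's theorem \cite{Galvin} gives $s(G,3)=0$ for bipartite cubic graphs.
Jaeger and Tarsi deduced the same for $2$-connected planar cubic graphs from the Four Colour Theorem (see \cite{Alo,ElGo}).
Cut-edges, however, force long lists.
Let $K$ be $K_4$ with one edge subdivided.
It has seven edges and no matching of size three, so it is not $3$-edge colourable.
Join the vertices of degree $2$ in two copies of $K$, and take $b$ disjoint copies of the result.
This planar cubic graph has $b$ cut-edges, and it needs a long list in each of its $2b$ copies of $K$.
Goddyn and Spencer \cite{GS} observed this lower bound.
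They proved that every planar cubic graph with $b$ cut-edges has $s(G,3)\le\frac52b$, witnessed by a function $f$ of average value $3$, and they raised the problem of narrowing the gap.
We prove their theorem with the optimal constant.

\begin{theorem}
\label{thm:main}
Every planar cubic graph $G$ with $b$ cut-edges is $f$-edge choosable for some $f:E(G)\to\{1,2,3,4\}$ such that the average value of $f$ is $3$ and $|f^{-1}(4)|\le 2b$.
\end{theorem}

The proof in \cite{GS} roots the block tree, cuts the graph into eight classes of threads, chooses an extremal perfect matching, evaluates a signed sum of labellings by an involution, and finishes with an averaging argument.
We need none of these steps.
We remove one cut-edge at a time, and check that putting it back costs at most two long lists.

Three ideas are retained from \cite{GS}: to use the polynomial method of Alon and Tarsi \cite{AloTar}, to suppress the ends of cut-edges, and to examine several coefficients of which one must be nonzero.
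Combining monomials from the two sides of a separation is also a familiar step; see for instance Zhu \cite{Zhu}.
The new ingredients are Lemma~\ref{lem:local} and the induction that it permits.
The only results used without proof are the Combinatorial Nullstellensatz and the Four Colour Theorem.

\section{The Polynomial Method}

We treat the edges of a graph as indeterminates.
Define
\begin{equation}
\label{eq:Delta}
\begin{split}
\Delta(p,q,y)&=(p-q)(p-y)(q-y)\\
&=(p^2q-pq^2)+(q^2-p^2)\,y+(p-q)\,y^2 .
\end{split}
\end{equation}
For a vertex $v$ incident with exactly three edges $p,q,y$, let $\Delta_v=\Delta(p,q,y)$.
The order of the edges affects only the sign.
The \emph{edge polynomial} of a cubic graph $G$ is
\[
\epsilon(G)=\prod_{v\in V(G)}\Delta_v .
\]
It is homogeneous of degree $3|V(G)|=2|E(G)|$.
An assignment of complex numbers to the edges is a proper edge colouring exactly when it is not a zero of $\epsilon(G)$.
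We say that a polynomial \emph{contains} a monomial if the coefficient of that monomial is nonzero.

\begin{lemma}[Combinatorial Nullstellensatz \cite{AloCN,AloTar}]
\label{lem:CN}
Suppose that a homogeneous polynomial $P\in\mathbb C[x_1,\dots,x_m]$ contains $x_1^{w_1}\cdots x_m^{w_m}$.
If $L_i\subseteq\mathbb C$ and $|L_i|>w_i$ for each $i$, then $P$ is nonzero at some point of $L_1\times\dots\times L_m$.
\end{lemma}

Thus if $\epsilon(G)$ contains $\prod_e e^{w(e)}$, then $G$ is $f$-edge choosable for $f(e)=w(e)+1$, and this $f$ has average value $3$ by homogeneity.

Our induction starts from the known result behind the theorem of Jaeger and Tarsi.
It goes back to Vigneron \cite{Vig} and Scheim \cite{Sch}, and is generalized in \cite{ElGo}.
We include a version of the classical argument for completeness.

\begin{lemma}
\label{lem:base}
If $G$ is a planar cubic graph with no cut-edge, then $\epsilon(G)$ contains $\prod_{e\in E(G)}e^2$.
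\end{lemma}

\begin{proof}
Embed $G$ in the plane, and form each $\Delta_v$ with the edges in clockwise order.
Let $n=|V(G)|$, and let $U=\{1,\omega,\omega^2\}$ be the set of cube roots of unity.
For $0\le k\le4$, the sum $\sum_{z\in U}z^{k+1}$ vanishes unless $k=2$.
No exponent in $\epsilon(G)$ exceeds $4$, so the coefficient in question is
\[
3^{-|E(G)|}\sum_{c:E(G)\to U}\epsilon(G)(c)\prod_{e\in E(G)} c(e).
\]
Only proper colourings $c$ contribute, and there is at least one, by Tait's form of the Four Colour Theorem \cite{AH}.
Such a $c$ uses each colour $n/2$ times, so its summand is $(-1)^r\Delta(1,\omega,\omega^2)^n$, where $r$ counts the vertices around which $1,\omega,\omega^2$ appear anticlockwise.
It suffices to show that $r\equiv n/2\pmod 2$ for every proper $c$.

The edges coloured $1$ or $\omega$ form disjoint even cycles that cover $V(G)$.
Let $C$ be one of them, and call a vertex of $C$ \emph{inner} if its third edge lies inside $C$.
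The vertices strictly inside $C$ are covered by disjoint even cycles, and together with the inner vertices they are perfectly matched by edges of colour $\omega^2$.
Hence the number of inner vertices is even.
With no inner vertices, clockwise and anticlockwise vertices would alternate along $C$, and making a vertex inner reverses its sense.
So the number of anticlockwise vertices on $C$ is congruent to $|V(C)|/2$ modulo $2$.
Now sum over $C$.
\end{proof}

\section{Subdividing an Edge}

Call a monomial \emph{$k$-good} if all its exponents are at most $3$, and at most $k$ of them equal $3$.

\begin{lemma}
\label{lem:local}
Let $Q(p,q)$ be a nonzero polynomial with total degree at most $3$, and with degree at most $2$ in each variable.
Then $Q(p,q)\,\Delta(p,q,y)$ contains a $1$-good monomial in which $y$ has exponent at most $1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Delta}, the coefficients of $y^1$ and $y^0$ in this product are $q^2Q-p^2Q$ and $p^2qQ-pq^2Q$, respectively.

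Suppose that some monomial of $Q$ has an odd exponent.
By symmetry we may take it to be $pq^j$, with $j\le2$.
Then $p^3q^j$ is contained in $p^2Q$, but not in $q^2Q$, whose degree in $p$ is at most $2$.
So $p^3q^jy$ is the required monomial.

Otherwise the monomials of $Q$ are among $1,p^2,q^2$, and by symmetry we may assume that $Q$ contains $q^j$ with $j\in\{0,2\}$.
Then $p^2q^{j+1}$ is contained in $p^2qQ$, but not in $pq^2Q$, where every exponent of $p$ is odd.
So $p^2q^{j+1}$ is the required monomial.
\end{proof}

\begin{corollary}
\label{cor:subdivide}
Let $H$ be a cubic graph such that $\epsilon(H)$ contains a $k$-good monomial.
Subdivide an edge $x$ of $H$ by a new vertex $u$, and attach a pendant edge $y$ at $u$.
Let $P$ be the product of the $\Delta_v$ over the vertices of degree $3$ in the resulting graph.
Then $P$ contains a $(k+1)$-good monomial in which $y$ has exponent at most $1$.
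\end{corollary}

\begin{proof}
Let $p$ and $q$ be the two edges that replace $x$.
Then $P=\pm R\,\Delta(p,q,y)$, where $R$ is the product over $V(H)$, and setting $p=q=x$ turns $R$ into $\pm\epsilon(H)$.
Write the given monomial as $x^dM$, where $M$ does not involve $x$.
Regard $R$ as a polynomial in the edges of $H-x$, and let $Q(p,q)$ be the coefficient of $M$.
Then $Q\ne0$, since $Q(x,x)$ contains $x^d$.
As $R$ is homogeneous, $Q$ is homogeneous of degree $d\le3$.
Each of $p,q$ appears in just one factor $\Delta_v$ of $R$, so $Q$ has degree at most $2$ in each.
The coefficient of $M$ in $P$ is $\pm Q\,\Delta(p,q,y)$, so $P$ contains the product of $M$ with the monomial given by Lemma~\ref{lem:local}.
\end{proof}

\section{The Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the remark after Lemma~\ref{lem:CN}, it is enough to show that $\epsilon(G)$ contains a $2b$-good monomial.
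We use induction on $b$.
Lemma~\ref{lem:base} covers $b=0$, so let $y=uv$ be a cut-edge of $G$.

\medskip
\noindent\emph{Case 1: neither $u$ nor $v$ is incident with a pair of parallel edges.}
Delete $y$ and suppress $u$ and $v$.
This creates no loop, and it leaves the disjoint union of two planar cubic graphs $H_1$ and $H_2$, with $u$ suppressed in $H_1$ and $v$ in $H_2$.
Every cycle of $G$ survives, so the numbers $b_1,b_2$ of cut-edges of $H_1,H_2$ satisfy $b_1+b_2\le b-1$.

We have $\epsilon(G)=\pm P_1P_2$, where $P_i$ arises from $H_i$ as in Corollary~\ref{cor:subdivide}.
By induction and that corollary, $P_i$ contains a $(2b_i+1)$-good monomial $M_iy^{a_i}$, where $a_i\le1$ and $M_i$ does not involve $y$.
Since $P_i$ is homogeneous, it contains no other monomial of the form $M_iy^a$.
The polynomials $P_1$ and $P_2$ share only the variable $y$, so the monomial $M_1M_2\,y^{a_1+a_2}$ arises exactly once in the expansion of $P_1P_2$.
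It is therefore contained in $\epsilon(G)$.
It is $2b$-good because $a_1+a_2\le2$ and $(2b_1+1)+(2b_2+1)\le2b$.

\medskip
\noindent\emph{Case 2: an end of $y$, say $u$, is joined to a vertex $u'$ by parallel edges $p,q$.}
Let $z=u'v'$ be the third edge at $u'$.
As $y$ lies on no cycle, we have $z\ne y$ and $v'\ne v$.
A cycle through $z$ would also use $y$, so $z$ is a cut-edge.
Delete $u$ and $u'$, and add an edge $x=vv'$.
This gives a planar cubic graph $H$ whose cut-edges are among $x$ and the $b-2$ remaining cut-edges of $G$.
By induction, $\epsilon(H)$ contains a $(2b-2)$-good monomial $x^dM$, where $M$ does not involve $x$.

We have $\epsilon(G)=\pm R\,\Delta(p,q,y)\,\Delta(p,q,z)$, where $R$ is the product of the factors at the vertices other than $u,u'$.
Setting $y=z=x$ turns $R$ into $\pm\epsilon(H)$, so $R$ contains some monomial $y^iz^jM$.
Here $i,j\le2$, since each of $y,z$ appears in just one factor of $R$.
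The product $\Delta(p,q,y)\,\Delta(p,q,z)$ is homogeneous of degree $6$, and its terms free of $y$ and $z$ sum to $p^2q^2(p-q)^2$.
So its only term divisible by $p^3q^3$ is $-2p^3q^3$.
Since $R$ does not involve $p$ or $q$, it follows that $\epsilon(G)$ contains the $2b$-good monomial $p^3q^3y^iz^jM$.
\end{proof}

\section{Comments}

The freedom to use both $y^0$ and $y^1$ in Lemma~\ref{lem:local} is what shortens the proof.
In \cite{GS}, the end of a cut-edge farther from the root always contributes exactly $1$ to its exponent, and the nearer end contributes $1$ or $2$.
Here the two ends are treated alike, and each contributes $0$ or $1$ when the cut-edge is restored in Case~1.
The lemma asks only that $Q$ be nonzero, so the inductive step never compares the signs of different coefficients.
Planarity is needed only for Lemma~\ref{lem:base}.
The Four Colour Theorem cannot be avoided there, since the case $b=0$ of Theorem~\ref{thm:main} implies it.

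Together with the example in the introduction, Theorem~\ref{thm:main} shows that the maximum of $s(G,3)$ over planar cubic graphs with $b$ cut-edges is exactly $2b$.
That example is disconnected when $b\ge2$, and we have not determined the maximum over connected graphs.

\end{document}
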